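\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,enumerate}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\title{Upper bound theorems for real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a formula of Dehn--Sommerville type for the number of supporting hyperplanes that are $n$ times tangent to a real curve in $\R^n$, where $n$ is odd. It determines the maximal number of facets of the convex hull for curves of every degree on the sphere and for trigonometric graphs in every odd dimension. It also gives bounds of optimal order for Castelnuovo curves on cylinders and for Voronoi diagrams of plane curves.
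\end{abstract}
\maketitle

\section{Introduction}
Throughout, $X$ is a real algebraic curve of genus $g$ which is smooth, projective and irreducible over $\C$, and which has real points. Suppose that $X$ is mapped to $\pp^n$ with degree $2D$ and that $X(\R)$ lands in the affine chart $\R^n$. A \textit{facet} of the convex hull of $X(\R)$ is a face of dimension $n-1$. It spans a hyperplane which is tangent to $X$ in at least $n$ points. Over the complex numbers such hyperplanes are counted by de Jonqui\`eres' formula. One expects that very few of them come from facets. The model for this is McMullen's upper bound theorem \cite{mcmullen}: although $N$ points in $\R^{2m+1}$ can span $\binom{N}{2m+1}$ hyperplanes, their convex hull has at most $2\binom{N-m-1}{m}$ facets.

Convex hulls of space curves were investigated in \cite{ranestad}, and \cite[Table 1]{ciripoi} records the numbers of facets found in experiments. The maximum for space sextics was asked for in \cite[Question 11]{kulkarni}. Kummer \cite{kummer} showed that it is eight, and more generally that a canonical curve gives at most $2^{g-1}$ facets. His proof counts theta characteristics. It depends on the points of tangency exhausting the hyperplane section, so it does not apply when $D>n$.

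We replace theta characteristics by an integral with respect to the Euler characteristic, which takes the non-real points of the hyperplane sections into account. For $n=2m+1$ it expresses the number of supporting $n$-tangent hyperplanes in terms of configurations of at most $m$ points (Theorem \ref{thm:main}). In the same way the Dehn--Sommerville equations express the number of facets of a simplicial $n$-polytope by the numbers of faces with at most $m$ vertices.

For a general curve of degree $2e$ on the unit sphere we find exactly $2(e+1)(e-2)$ supporting tritangent planes, counted with weights and allowing non-real points of tangency. This number does not depend on the topology of the curve. We show that it is the maximal number of facets for every $e\geq3$. The case $e=3$ is Kummer's number eight. In the same way, the nearest and farthest Voronoi diagrams of a smooth compact plane curve of degree $d$ together have at most $d^2-4$ branch points, which is optimal up to $O(d)$.

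In higher dimensions we consider curves on the cylinder
\begin{equation}\label{eq:cyl}
Y=\{(\cos\theta,\sin\theta,\ldots,\cos m\theta,\sin m\theta,y):\ \theta,y\in\R\}\subset\R^{2m+1}.
\end{equation}
If $y$ is a trigonometric polynomial of degree $D$ in $\theta$, then the maximal number of facets is $2\binom{D-m-1}{m}$, which is exactly McMullen's number for $D$ points. For curves cut out on $Y$ by a hypersurface of degree $k$ we again obtain an exact formula. It shows that the maximal number of facets has order $k^{n-1}$, whereas the complex count has order $k^{2n}$. We do not determine the maximum for arbitrary curves. Example \ref{ex:rational} shows that for these the number of facets is not even bounded linearly in degree and genus when $n=3$.

The use of Euler characteristics follows Viro's proof \cite{viro} of Klein's relation between real flexes and isolated bitangents \cite{klein}. For smooth ovals, Bose \cite{bose} related inscribed tritangent circles to inscribed osculating circles; without algebraicity neither number is bounded. An upper bound theorem for slices of the set of real-rooted polynomials, where we treat nonnegative ones, is due to Lien and Schabert \cite{lien}.

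\section{Real curves and their nonnegative divisors}
\subsection{Euler characteristics}
We collect what we need about the Euler characteristic $\chi$ of semialgebraic sets, see \cite[Ch. 4]{dries} and \cite{viro}. It is additive and takes the value $(-1)^e$ on an open cell of dimension $e$. If $\varphi$ is a semialgebraic function on $P$ with finitely many values, then $\int_P\varphi\,d\chi=\sum_c c\,\chi(\varphi^{-1}(c))$. For a semialgebraic map $Z\to P$ with fibers $Z_p$ one has $\chi(Z)=\int_P\chi(Z_p)\,d\chi$.

\begin{lem}\label{lem:chi}
Let $C$ be a nonempty convex semialgebraic set of dimension $e$. Then $\chi(C)=1$ if $C$ is compact, $\chi(C)=(-1)^e$ if $C$ is relatively open, and $\chi(C)=0$ if $C$ is closed and unbounded and contains no line.
\end{lem}

\begin{proof}
In the first two cases $C$ is a closed or an open ball. In the third case some linear function maps $C$ onto a closed half-line with compact convex fibers.
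\end{proof}

We write $T^{(j)}$ for the $j$-th symmetric power of a semialgebraic set $T$, and we write its elements as formal sums of points. The next lemma is a standard variant of Macdonald's formula \cite{macdonald}.

\begin{lem}\label{lem:mac}
Let $T=T_1\sqcup\ldots\sqcup T_r$. For $t\in T$ and $e\geq1$ let $c_e(t)$ be a nonnegative integer which has a constant value $c_{i,e}$ on $T_i$. Let $Z_j\to T^{(j)}$, $j\geq0$, be semialgebraic maps whose fiber over $\sum e_t t$ has $\prod_{e_t>0} c_{e_t}(t)$ elements. Then
$$\sum_{j\geq0}\chi(Z_j)x^j=\prod_{i=1}^r(1+c_{i,1}x+c_{i,2}x^2+\cdots)^{\chi(T_i)}.$$
\end{lem}

\begin{proof}
Both sides are multiplicative, so let $r=1$ and $u=\chi(T)$. The ordered $s$-tuples of distinct points form a set of Euler characteristic $u(u-1)\cdots(u-s+1)$. This set covers the set of sums having $s_e$ points of multiplicity $e$, where $\sum s_e=s$, with $\prod s_e!$ sheets. Now apply the multinomial theorem.
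\end{proof}

\subsection{Counting multitangent divisors}
Let $S$ be the quotient of $X(\C)$ by complex conjugation. It is a compact surface with boundary $X(\R)$. Both $S$ and its interior have Euler characteristic $1-g$. To $E\in S^{(j)}$ we attach a real divisor $\tilde E$ of degree $2j$: a boundary point $p$ contributes $2p$, and an interior point contributes $z+\bar z$. We call $E$ \textit{interior} if it contains no boundary point. The zero divisor of a section of degree $2D$ which does not change sign along $X(\R)$ equals $\tilde M$ for a unique $M\in S^{(D)}$.

For an effective divisor with multiplicities $\mu_i$ on a complex curve we call $\nu=\sum\lfloor\mu_i/2\rfloor$ its \textit{number of tangencies}. If $M\in S^{(D)}$ has the multiplicities $b_1,\ldots,b_r$ at its interior points, then
\begin{equation}\label{eq:nu}
\nu(\tilde M)=D-\#\{i:\ b_i\textrm{ is odd}\}.
\end{equation}
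The \textit{weight} of $M$ is the positive integer $w(M)=\prod_{b_i\textrm{ odd}}\frac{b_i+1}{2}$. It equals one if all $b_i\leq2$.

\begin{Def}
Let $P$ be a semialgebraic set with a semialgebraic map $P\to S^{(D)}$, $\ell\mapsto M_\ell$. We call $P$ \textit{$n$-ordinary} if $\nu(\tilde M_\ell)\leq n$ for all $\ell\in P$, with equality for only finitely many $\ell$. We then let $\tau(P)$ be the sum of the weights of these finitely many $M_\ell$.
\end{Def}

For $E\in S^{(j)}$ we put
$$P_E=\{\ell\in P:\ E\leq M_\ell\},\qquad P_E^\circ=\{\ell\in P_E:\ M_\ell-E\textrm{ is interior}\},$$
and we define
$$\alpha_j=\int_{E\in S^{(j)}\textrm{ interior}}\chi(P_E)\,d\chi,\qquad \beta_j=-\int_{E\in S^{(j)}}\chi(P_E^\circ)\,d\chi.$$
The coefficient of $x^m$ in a power series $f$ is denoted by $[x^m]f$.

\begin{thm}\label{thm:main}
Let $n=2m+1$ and let $P$ be $n$-ordinary. Then
$$\tau(P)=[x^m]\ (1-x)^{2m-D}\sum_{j=0}^m(\alpha_j+\beta_j)(-x)^j.$$
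\end{thm}

\begin{proof}
Let $M=M_\ell$ have the interior multiplicities $b_1,\ldots,b_r$ and put
$$f_M(x)=\prod_{i=1}^r(1+x+\cdots+x^{b_i}),\qquad f_M^*(x)=x^Df_M(1/x).$$
Then $[x^j]f_M$ is the number of interior $E\leq M$ of degree $j$. Passing to complements, $[x^j]f^*_M$ is the number of $E\leq M$ of degree $j$ for which $M-E$ is interior. Projecting the sets of pairs $(\ell,E)$ to both factors gives
\begin{equation}\label{eq:fubini}
\int_P[x^j]f_{M_\ell}\,d\chi=\alpha_j,\qquad\int_P[x^j]f^*_{M_\ell}\,d\chi=-\beta_j.
\end{equation}

If $b$ is even, then $1+x+\cdots+x^b$ takes the value $1$ at $x=-1$. If $b$ is odd, it is the product of $1+x$ and a polynomial with value $\frac{b+1}{2}$ at $x=-1$. By \eqref{eq:nu} it follows that
$$h_M(x)=(1-x)^{n-D}f_M(-x)$$
is a polynomial of degree at most $n$. Moreover $h_M(1)=w(M)$ if $\nu(\tilde M)=n$, and $h_M(1)=0$ otherwise. Hence $\tau(P)=\int_Ph_{M_\ell}(1)\,d\chi$.

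Since $n$ is odd, we have $x^nh_M(1/x)=-(1-x)^{n-D}f^*_M(-x)$. The value $h_M(1)$ is the sum of the lowest $m+1$ and the highest $m+1$ coefficients of $h_M$. Therefore
$$h_M(1)=[x^m]\,\frac{h_M(x)+x^nh_M(1/x)}{1-x}=[x^m]\,(1-x)^{2m-D}\bigl(f_M(-x)-f_M^*(-x)\bigr).$$
We integrate this over $P$ and use \eqref{eq:fubini}.
\end{proof}

In our applications the sets $P_E$ and $P_E^\circ$ are convex, up to removing one point. By Lemma \ref{lem:chi} we then essentially have to decide for which $E$ they are nonempty.

\subsection{General position}
The hypothesis of Theorem \ref{thm:main} will be verified by the following dimension count.

\begin{lem}\label{lem:general}
Let $W$ be a finite-dimensional space of sections of a line bundle $L$ on a smooth complex surface. Let $(Q_\ell)$ be an $n$-dimensional algebraic family of curves on the surface, each of which is a $\pp^1$ or a union of two $\pp^1$ meeting transversally in one point. Assume that $L$ has positive degree on all their components and that all maps $W\to H^0(Q_\ell,L)$ are surjective. Let $F\in W$ be general and assume that its zero curve $C$ contains no component of any $Q_\ell$. Then $\nu(C\cdot Q_\ell)\leq n$ for all $\ell$, with equality for only finitely many $\ell$.
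\end{lem}

\begin{proof}
It suffices to show that for fixed $\ell$ the condition $\nu\geq r$ has codimension at least $r$ among the sections that vanish on no component of $Q_\ell$. On $\pp^1$ it describes the binary forms $u^2v$ with $\deg u=r$, and these have codimension $r$. On two lines the tangencies away from the node are counted in the same way. Vanishing at the node to orders $\mu_1,\mu_2\geq1$ imposes $\mu_1+\mu_2-1\geq\lfloor(\mu_1+\mu_2)/2\rfloor$ further conditions.
\end{proof}

\section{Some facts about facets}
The first lemma lets us pass from general curves to arbitrary ones, and from degenerate examples to smooth ones. Convergence of compact sets refers to the Hausdorff distance.

\begin{lem}\label{lem:stable}
Let $Z\subset\R^n$ be compact, let $\conv(Z)$ have interior points, and let $H$ be the affine span of a facet $F$. Assume that $H\cap Z$ is finite. If compact sets $Z_i$ converge to $Z$, then for large $i$ there are facets of $\conv(Z_i)$ whose affine spans converge to $H$.
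\end{lem}

\begin{proof}
Choose $q$ in the relative interior of $F$ such that every subset of $H\cap Z$ whose affine span contains $q$ spans $H$. Choose boundary points $q_i$ of $\conv(Z_i)$ converging to $q$, and supporting hyperplanes $H_i$ at $q_i$. As $H$ is the only supporting hyperplane at $q$, the $H_i$ converge to $H$. By Carath\'eodory's theorem $q_i$ is a convex combination of $n$ points of $H_i\cap Z_i$. Every accumulation point of these $n$-tuples lies in $H\cap Z$ and has $q$ in its convex hull, so it is affinely independent. Hence the tuples are affinely independent for large $i$.
\end{proof}

Next we describe the two configurations behind our examples. Let $\mathcal T_m$ be the space of real trigonometric polynomials of degree at most $m$. The following is a part of Gale's evenness condition for cyclic polytopes \cite[Thm. 0.7]{ziegler}.

\begin{lem}\label{lem:gale}
Let $\theta_1,\ldots,\theta_N$ be distinct angles, where $N\geq2m+1$. There are $y_1,\ldots,y_N\in\R$ and $\binom{N-m-1}{m}$ elements $p\in\mathcal T_m$ such that $p(\theta_i)\leq y_i$ for all $i$, with equality for exactly $2m+1$ indices.
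\end{lem}

\begin{proof}
After a rotation and renumbering, the numbers $t_i=\tan(\theta_i/2)$ are finite and increasing. The space $\mathcal T_m$ consists of the functions $q(t)/(1+t^2)^m$ with $\deg q\leq2m$. Put $y_i=t_i^{2m+1}/(1+t_i^2)^m$. Let $I$ consist of $1$ and of $m$ disjoint pairs of consecutive indices from $2,\ldots,N$. There are $\binom{N-m-1}{m}$ such sets, and $q=t^{2m+1}-\prod_{i\in I}(t-t_i)$ gives the required $p$.
\end{proof}

Note that $2m+1$ points of the cylinder \eqref{eq:cyl} with distinct angles are affinely independent.

\begin{lem}\label{lem:circles}
The convex hull of $e\geq3$ general great circles on the unit sphere in $\R^3$ has at least $2(e+1)(e-2)$ facets that meet the circles in exactly three points.
\end{lem}

\begin{proof}
The circles cross in $v=e(e-1)$ points. They divide the sphere into $v+2$ convex polygons with $4v$ sides in total. Consider such a polygon with $r$ sides and inner unit normals $u_1,\ldots,u_r$. No four of the $u_i$ lie in an affine plane. So the part of $\conv(u_1,\ldots,u_r)$ visible from the origin is a triangulated $r$-gon and consists of $r-2$ triangles. For each triangle there are a unit vector $c$ and $0<\sigma<1$ with $\langle c,u_i\rangle\geq\sigma$ for all $i$, with equality exactly at its vertices. The spherical cap with center $c$ and radius $\arcsin\sigma$ lies in the polygon and touches three of its sides. The plane bounding this cap defines a facet. Altogether we obtain $4v-2(v+2)=2(e+1)(e-2)$ facets.
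\end{proof}

\section{Curves on the sphere}
Let $n=2m+1$. We first consider any nondegenerate curve $X\subset\pp^n$ of degree $2D$ with $X(\R)\subset\R^n$. We fix an interior point of $\conv(X(\R))$ and let $P$ be the set of affine functions that are nonnegative on $X(\R)$ and take the value one at this point. This is a compact convex set of dimension $n$. If $P$ is $n$-ordinary, then the convex hull has at most $\tau(P)$ facets, because each facet contains at least $n$ points of $X(\R)$.

\begin{Def}
The curve $X$ is \textit{neighborly} if for all $j\leq m$ and $E\in S^{(j)}$ the divisor $\tilde E$ imposes $2j$ independent conditions on hyperplanes and $P_E^\circ$ is nonempty.
\end{Def}

\begin{prop}\label{prop:neighborly}
If $X$ is neighborly and $P$ is $n$-ordinary, then
$$\tau(P)=2\,[x^m]\,\frac{(1+x)^{g-1}}{(1-x)^{D-2m}}.$$
\end{prop}

\begin{proof}
Let $E\in S^{(j)}$ with $j\leq m$. The set $P_E$ is compact, convex and nonempty. The set $P_E^\circ$ is convex and nonempty, and it is open in the affine space of normalized functions vanishing on $\tilde E$, which has the odd dimension $n-2j$. By Lemmas \ref{lem:chi} and \ref{lem:mac} we get $\alpha_j=\beta_j=[x^j](1-x)^{g-1}$.
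\end{proof}

\begin{rem}
For $g=1$ the right-hand side is McMullen's number $2\binom{D-m-1}{m}$. For the invariants $D=n=g-1$ of a canonical curve it is Kummer's number $2^{g-1}$. We do not claim that all canonical curves are neighborly.
\end{rem}

\begin{thm}\label{thm:sphere}
Let $X$ be a smooth intersection of the unit sphere in $\pp^3$ with a real surface of degree $e\geq3$. Then we have the following:
\begin{enumerate}
\item If the surface is general, then $P$ is $3$-ordinary and $\tau(P)=2(e+1)(e-2)$.
\item In any case $\conv(X(\R))$ has at most $2(e+1)(e-2)$ facets.
\item For every $e\geq3$ this bound is attained.
\end{enumerate}
\end{thm}

\begin{proof}
All plane sections of a smooth quadric are reduced conics. So Lemma \ref{lem:general} shows that $P$ is $3$-ordinary for a general surface. We claim that $X$ is neighborly. For $E=0$ we take the constant function. For $E\in S$ the divisor $\tilde E$ spans a line, so it imposes two conditions. If $E$ is a real point $p$, then the affine function $1-\langle p,\cdot\rangle$ agrees on the sphere with half the squared distance from $p$. It vanishes on $X(\R)$ only at $p$, and to order exactly two. If $\tilde E=z+\bar z$, then the real line through $z$ and $\bar z$ is not contained in the quadric, which has no real lines. Hence it meets the quadric in $z$ and $\bar z$ only, and it misses the closed unit ball. It is therefore contained in a real projective plane that misses the ball. This proves the claim. With $D=e$ and $g=(e-1)^2$, Proposition \ref{prop:neighborly} gives
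$$\tau(P)=2(D+g-3)=2(e+1)(e-2).$$

An arbitrary $X$ meets every plane in finitely many points, and $X(\R)$ is a limit of real loci of general curves. So (2) follows from (1) and Lemma \ref{lem:stable}.

For (3) let general forms of degree $e$ converge to the product of the linear forms defining the circles of Lemma \ref{lem:circles}. This product changes sign across the circles. Thus the real loci converge to the union of the circles, and Lemma \ref{lem:stable} applies.
\end{proof}

Now let $X\subset\pp^2$ be a plane curve of degree $d\geq4$ with $X(\R)\subset\R^2$. We call a circle or line \textit{extremal} if it meets $X(\R)$ in at least three points and has $X(\R)$ on one of its two closed sides. The centers of the extremal circles are the branch points of the nearest and farthest Voronoi diagrams of $X(\R)$.

\begin{thm}\label{thm:voronoi}
There are at most $d^2-4$ extremal circles and lines.
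\end{thm}

\begin{proof}
Inverse stereographic projection is given by the conics in the span of $1$, $u$, $v$ and $u^2+v^2$, where $u,v$ are the coordinates on $\R^2$. It turns extremal circles and lines into the facets of the convex hull of the image of $X(\R)$. By Lemma \ref{lem:stable} we may assume that $X$ is general. Then $X$ has $d$ distinct points at infinity, and the leading form $u^2+v^2$ vanishes at none of them. They give $d/2$ interior points of $S$.

Let $\overline P$ be the compact convex set of normalized nonnegative conics in this span. Their divisors have degree $2d$, so $D=d$. The constant function $\ell_0$ is an interior point of $\overline P$. It defines the double line at infinity, while all other conics in the span are reduced. By Lemma \ref{lem:general} the set $P=\overline P\setminus\{\ell_0\}$ is $3$-ordinary. We have $\alpha_0=1-1=0$ and $\beta_0=-(-1-1)=2$.

If $E\in S$ is not at infinity, then $\chi(P_E)=1$ and $\chi(P_E^\circ)=-1$ as in the preceding proof. If $E$ is at infinity, then the conics through $\tilde E$ are those in the span of $1,u,v$. So $P_E$ and $P_E^\circ$ are a closed and an open disc with the point $\ell_0$ removed, and both have Euler characteristic zero. Hence $\alpha_1=\beta_1=1-g-d/2$. Since $2g=(d-1)(d-2)$, Theorem \ref{thm:main} yields
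$$\tau(P)=2(d-2)+2g-2+d=d^2-4.\qedhere$$
\end{proof}

\section{Curves on cylinders}
In this section $m\geq1$ and $n=2m+1$. We identify $\mathcal T_j$ with the real binary forms of degree $2j$ by evaluating these at $(\cos\frac\theta2,\sin\frac\theta2)$. Then the cylinder $Y$ from \eqref{eq:cyl} is the real locus of the total space of $\cO(2m)$ on $\pp^1$. The hyperplanes that are not vertical cut out the graphs of the elements $p\in\mathcal T_m$.

Let $\pi:X\to\pp^1$ be a nonconstant real morphism. Let $y$ be a real meromorphic section of $\pi^*\cO(2m)$ without real poles which is not the pullback of an element of $\mathcal T_m$. Assume that $(\pi,y)$ embeds the complement of the poles into the total space. All sections $y-p$ have zero divisors of the same degree $2D$. We apply Theorem \ref{thm:main} to
$$P=\{y-p:\ p\in\mathcal T_m,\ y\geq p\textrm{ on }X(\R)\},$$
which accounts for the lower facets of the convex hull. The upper facets are obtained by replacing $y$ with $-y$. Let $\Omega_j$ be the set of all $E\in S^{(j)}$ with the following properties:
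\begin{enumerate}[(i)]
\item The scheme $\tilde E$ contains no pole of $y$, and $\pi$ restricts to a closed embedding on it.
\item Every real point of $E$ has the smallest value of $y$ among the real points in its fiber of $\pi$.
\end{enumerate}

\begin{lem}\label{lem:cyl}
For $j\leq m$ we have $\alpha_j=0$ and $\beta_j=\chi(\Omega_j)$.
\end{lem}

\begin{proof}
Let $E\in S^{(j)}$ and let $q$ be a nonnegative binary form of degree $2j$ with divisor $\pi_*\tilde E$. Fix a positive definite form $r$ of degree $2m-2j$. The set $P_E$ is closed and convex. It contains no line, since no nonzero form vanishes on $\pi(X(\R))$. It is stable under adding $\lambda qr$ for $\lambda\geq0$. So it is empty or unbounded, and $\chi(P_E)=0$.

If $y-p\in P_E$, then $\tilde E$ is a subscheme of the graph of $p$. This gives (i), and $y\geq p$ gives (ii). Conversely, let $E\in\Omega_j$. By (i) and Hermite interpolation the sections $y-p$ vanishing on $\tilde E$ form an affine space of dimension $n-2j$. The set $P_E^\circ$ is open and convex in this space. It remains to show that it is nonempty. Take any $y-p$ in this space. At a real point of $E$ the quotient $(y-p)/q$ is regular, because $\pi$ is unramified there. By (i), every other zero of $q$ on $X(\R)$ lies in the fiber of a real point of $E$, and by (ii) we have $y-p>0$ there. So $(y-p)/(qr)$ is bounded below on $X(\R)$. Thus $y-p+\lambda qr\in P_E^\circ$ for large $\lambda$.
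\end{proof}

\begin{thm}\label{thm:trig}
Let $y$ be a trigonometric polynomial of degree $D\geq2m+1$. The convex hull of the curve
$$\theta\mapsto(\cos\theta,\sin\theta,\ldots,\cos m\theta,\sin m\theta,y(\theta))$$
has at most $2\binom{D-m-1}{m}$ facets. This bound is attained for all $m$ and $D$.
\end{thm}

\begin{proof}
Here $X=\pp^1$, $\pi$ is the identity and $S$ is a closed disc. As a section of $\cO(2m)$ the function $y$ has one pair of conjugate poles, which is an interior point $s\in S$. By Lemma \ref{lem:stable} we may assume that $y$ is general. The complex binary forms of degree $2D$ with $\nu\geq r$ have codimension $r$. So a general translate of the $n$-dimensional subspace $\mathcal T_m\subset\mathcal T_D$ contains finitely many forms with $\nu=n$ and none with $\nu>n$. Hence $P$ is $n$-ordinary. We have $\Omega_j=(S\setminus\{s\})^{(j)}$ and $\chi(S\setminus\{s\})=0$. Lemmas \ref{lem:mac} and \ref{lem:cyl} give $\beta_0=1$ and $\beta_j=0$ for $1\leq j\leq m$. Therefore
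$$\tau(P)=[x^m](1-x)^{2m-D}=\binom{D-m-1}{m}.$$
This bounds the number of lower facets, and likewise of upper facets. A vertical supporting hyperplane meets the curve in at most $m$ points, so it defines no facet.

For sharpness let $\theta_1,\ldots,\theta_D$ be the minima of $\cos D\theta$, and let $y_i$ be as in Lemma \ref{lem:gale}. Define $\theta'_i$ and $y'_i$ in the same way for the maxima. Choose $\varphi\in\mathcal T_D$ with $\varphi(\theta_i)=y_i$ and $\varphi(\theta'_i)=-y'_i$, and put $y=\lambda\cos D\theta+\varphi$. Let $R$ exceed all $y_i$ and all values of the polynomials $p$ from Lemma \ref{lem:gale}. For $\lambda\to\infty$ the graph of $\min(y+\lambda,R)$ in $Y$ converges to the union $Z$ of the curve at height $R$ and the vertical segments $[y_i,R]$ over the $\theta_i$. Each $p$ defines a facet of $\conv(Z)$ which contains exactly $n$ points of $Z$. By Lemma \ref{lem:stable} these facets persist for large $\lambda$. They remain below height $R$, so they are lower facets for the graph of $y+\lambda$ itself. The same argument applied to $\lambda-y$ gives equally many upper facets.
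\end{proof}

We turn to the smooth curves $X$ in the total space of $\cO(2m)$ defined by
\begin{equation}\label{eq:cast}
y^k+a_1y^{k-1}+\cdots+a_k=0,\qquad a_i\in\mathcal T_{im},\quad k\geq3.
\end{equation}
They have degree $2km$ and genus $(k-1)(km-1)$, so they attain Castelnuovo's bound in $\pp^n$. If the $a_i$ are general, then the projection $\pi$ has $2mk(k-1)$ branch points, each with one simple ramification point above it. Let $b$ be the number of conjugate pairs of non-real branch points. Let $U\subset\pp^1(\R)$ be the open set over which there is a real point and the lowest real point is unramified. We put $a=-\chi(U)$. Thus $a=0$ if $U$ is the whole circle, and otherwise $a$ is the number of arcs of $U$.

\begin{thm}\label{thm:cast}
Let $X$ be a smooth curve of the form \eqref{eq:cast}. Then we have the following:
\begin{enumerate}
\item If the $a_i$ are general, then $P$ is $n$-ordinary and
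$$\tau(P)=[x^m]\ \frac{(1+x)^{a-1}\,(1-(k-1)x)}{(1-x)^{(k-2)m}}\left(1+\frac{x-x^2}{1-(k-1)x}\right)^{b}.$$
\item In any case $\conv(X(\R))$ has at most $c\,k^{n-1}$ facets, where $c$ depends only on $n$.
\item For $k=2l$ with $l^2>n$ there is such a curve with at least $\binom{l^2-m-1}{m}$ facets. So the exponent in (2) is optimal.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:general}, applied to the graphs of the forms of degree $2m$, shows that $P$ is $n$-ordinary. Let $\Delta$ be the quotient of $\pp^1(\C)$ by conjugation. We apply Lemma \ref{lem:mac} to the maps $\Omega_j\to\Delta^{(j)}$ induced by $\pi$. By (i), an element of $\Omega_j$ has at most one point over each point of $\Delta$. Over an interior point of $\Delta$ it may use an unramified point with any multiplicity, or a ramification point with multiplicity one. Over the boundary it may only use the lowest real point over a point of $U$, with any multiplicity. So the interior points that are not branch points, the interior branch points and the points of $U$ contribute the series
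$$\frac{1+(k-1)x}{1-x},\qquad\frac{1+(k-2)x-x^2}{1-x},\qquad\frac1{1-x}$$
with the exponents $1-b$, $b$ and $-a$. The other boundary points contribute $1$. Hence
$$\sum_{j\geq0}\chi(\Omega_j)x^j=(1-x)^{a-1}(1+(k-1)x)^{1-b}(1+(k-2)x-x^2)^b.$$
Now (1) follows from Lemma \ref{lem:cyl} and Theorem \ref{thm:main} with $D=km$.

For (2) we may assume by Lemma \ref{lem:stable} that the $a_i$ are general. The arcs of $U$ end in branch points, so $a,b\leq2mk^2$. For $j\leq m$ the coefficient of $x^j$ in each factor in (1) is therefore $O(k^{2j})$. This gives $O(k^{2m})$ lower and upper facets. Suppose that a vertical hyperplane $p=0$ defines a facet. Then $p$ has $2m$ distinct zeros in $\pi(X(\R))$, and these are simple. As $p$ does not change sign on $X(\R)$, all real points above these zeros are ramification points. There are at most $2m$ of them, which is too few to span a facet.

For (3) let $R_l=\bigoplus_{i=0}^ly^{l-i}\mathcal T_{im}$ be the space of polynomial functions of degree at most $l$ on $Y$. We have $\dim R_{l-1}\geq l^2$. By Lemmas \ref{lem:gale} and \ref{lem:stable} there is a set $Z\subset Y$ of $l^2$ points whose convex hull has at least $\binom{l^2-m-1}{m}$ facets and which imposes independent conditions on $R_{l-1}$. Let $G_1,\ldots,G_r$ be a basis of the elements of $R_l$ vanishing on $Z$. They have no common zero $z\in Y\setminus Z$. Indeed, take an affine function $\lambda$ vanishing at $z$ but nowhere on $Z$, and $G\in R_{l-1}$ which agrees with $1/\lambda$ on $Z$. Then $1-\lambda G$ vanishes on $Z$ but not at $z$. Interpolating $y^l$ on $Z$ shows that some $G_i$ involves $y^l$. Thus $F=\sum G_i^2$ is a proper function on $Y$ with zero set $Z$, and it is a constant multiple of a polynomial as in \eqref{eq:cast}. For small $\epsilon>0$ the real zero set of $F-\epsilon$ is close to $Z$, and so is that of every sufficiently small general perturbation. We conclude by Lemma \ref{lem:stable}.
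\end{proof}

\begin{ex}
The case $m=1$, $k=3$ is that of space sextics on a singular quadric. Here $\tau(P)=a+b-2$. Each of the $12-2b$ real ramification points is either the lowest or the highest point of its fiber. So the values of $a$ for $y$ and for $-y$ add up to $12-2b$, and the two counts add up to eight, in accordance with \cite{kummer}.
\end{ex}

We finish by looking at how far the remaining bounds can be improved or extended.

\begin{ex}
Theorem \ref{thm:voronoi} is optimal up to $O(d)$. Let $d$ be even and let $F$ be a product of $d-2$ general affine functions on $\R^2$. The lines $F=0$ have $\binom{d-3}{2}$ bounded regions. By the zone theorem \cite[\S6.4]{matousek} these have $2d^2-O(d)$ sides in total. A general convex $r$-gon contains $r-2$ discs that touch three sides, so we obtain $d^2-O(d)$ discs. For $\epsilon\to0$ the compact curves $F+\epsilon(u^2+v^2)^{d/2}=0$ converge on the sphere to the union of the lines. By Lemma \ref{lem:stable}, smooth curves close to them have $d^2-O(d)$ extremal circles.
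\end{ex}

\begin{ex}\label{ex:rational}
The bound $2(D+g-3)$ from the proof of Theorem \ref{thm:sphere} fails for space curves that are not on a sphere. Parametrize the circles of Lemma \ref{lem:circles} by rational maps $\gamma_1,\ldots,\gamma_e$ of degree two such that $\gamma_i(\infty)=\gamma_1(t_i)$ for distinct real numbers $t_2,\ldots,t_e$. For $\epsilon\to0$ the real image of
$$t\mapsto\gamma_1(t)+\sum_{i=2}^e\left(\gamma_i\Bigl(\frac{t-t_i}{\epsilon}\Bigr)-\gamma_i(\infty)\right)$$
converges to the union of the circles. A general small perturbation of this map is an embedding of degree $2e$. By Lemma \ref{lem:stable} there are smooth rational space curves of degree $2e$ with at least $2(e+1)(e-2)$ facets. We do not know whether this quadratic order is the maximal one for rational curves.
\end{ex}

Table \ref{tab:sphere} compares Theorem \ref{thm:sphere} with the number of complex tritangent planes given by de Jonqui\`eres' formula \cite[Thm. 2.1]{ranestad}.

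\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
Degree & Genus & Complex tritangent planes & Maximal number of facets\\ \hline
6&4&120&8\\
8&9&2048&20\\
10&16&11480&36\\
12&25&41472&56\\ \hline
\end{tabular}
\caption{Smooth curves on the sphere.}\label{tab:sphere}
\end{table}

\end{document}
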